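\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}_{loc}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\BVn}{BV_{\frac{n}{n-1}}(\R^n)}
\newcommand{\FF}{\boldsymbol{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Signed measures in the dual of $BV$]{A short proof of the characterization of\\ signed measures in the dual of $BV$}
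\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phuc and Torres proved that a locally finite signed measure belongs to $\BVn^*$ exactly when it is the divergence of a bounded vector field, and exactly when its value on each smooth bounded set is controlled by the area of the boundary. We give a short proof of their theorem, with the same constant in all of the equivalent conditions. One elementary consequence of lower semicontinuity yields the estimate for open sets, the estimate for closed sets, the estimate for $BV$ functions, and the density of bounded functions. The proof also gives the isometric isomorphism with the measures in $\dot W^{1,1}(\R^n)^*$, and the corresponding theorems for $BV_0(\Omega)$ on a bounded Lipschitz domain.
\end{abstract}

\maketitle

\section{Introduction}

The dual of $BV$ is hard to describe as a whole, but the measures that belong to it can be recognized by simple geometric conditions. For positive measures, Meyers and Ziemer \cite{MZ} found the criterion $\mu(B(x,r))\le Cr^{n-1}$. For signed measures, Phuc and Torres \cite{PT1,PT2} showed that membership in the dual is equivalent to the solvability of $\dv\FF=\mu$ with $\FF$ bounded, to the bound
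\begin{equation}\label{sets}
|\mu(U)|\le C\,\Hn(\partial U)
\end{equation}
for smooth bounded sets $U$, and to an estimate for $\int u^*\,d\mu$, where $u^*$ is the precise representative of a $BV$ function $u$. The full statement is \cite[Theorem 4.4]{PT2}. (Results of \cite{PT2} are numbered as in the March 2015 arXiv version.)

The proof in \cite{PT2} uses a separate construction for each step. The bound \eqref{sets} comes from mollification combined with the convergence of the areas of parallel hypersurfaces. For open sets this gives $C=3\norm{\FF}_\infty$, and the constant $\norm{\FF}_\infty$ is recovered from the Gauss--Green formula for divergence-measure fields \cite{CTZ}. Absolute continuity with respect to $\Hn$ is proved by smoothing unions of balls. The density of bounded functions rests on the coarea formula for $BV$ functions. On bounded domains one also flattens the boundary and uses the continuity of the trace under strict convergence.

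Among later works, the closest to ours is that of Comi and Leonardi \cite{CL}. They obtain sharp bounds on sets of finite perimeter by means of normal traces. When the total variation of $\mu$ is also in the dual, they obtain sharp bounds for one-sided representatives of $BV$ functions, using a refinement of the Anzellotti--Giaquinta approximation theorem. Related isoperimetric conditions are characterized by Schmidt \cite{S} for positive measures and by Ficola and Schmidt \cite{FS} for signed ones.

In this paper we prove the theorem of Phuc and Torres (see Theorem \ref{main}) without parallel hypersurfaces, normal traces, special approximation theorems, or the $BV$ coarea formula. We test $\mu$ with $g(u*\rho_\ve)$, where $\rho_\ve$ is a mollifier and $g$ is smooth with $g(0)=0$ and $0\le g'\le1$. Lower semicontinuity alone identifies the limit of the variations of these test functions (see Lemma \ref{split}), and we obtain
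\begin{equation}\label{intro}
\left|\int g(u^*)\,d\mu\right|\le C\int|Dg(u)|.
\end{equation}
The choice $g(s)=s$ is the estimate for $BV$ functions. For $u=\chi_U$, the right side does not depend on $g(\frac12)$, while on the left side this value is the weight given to $\partial U$. Its two extreme choices give \eqref{sets} for $U$ and for $\overline U$, with no loss in the constant. The same lemma also gives the density of bounded functions. For $BV_0(\Omega)$ we need only one more estimate, near the boundary (see Theorems \ref{density0} and \ref{main0}).

The simplification lies in using Lemma \ref{split} for all of these steps; the individual ingredients have precedents. The identity in that lemma is known, and is usually derived from the coarea formula. Our proof of the lemma applies to the range of $u$ a semicontinuity argument that \cite[Proposition 1.13]{G} applies to the domain. The idea that the levels of $\chi_U*\rho_\ve$ above and below $\frac12$ see $U$ from inside and outside is taken from \cite{CTZ,CT}. The duality argument in Lemma \ref{HB} and the cutoff at infinity are standard, and are as in \cite{PT2}. The covering argument in Lemma \ref{AC} is familiar from the theory of divergence-measure fields \cite{CF,Si}. The passage from sets to smooth functions is the classical one of Federer--Fleming and Maz'ya \cite{FF,Ma}, also used in \cite{PT2}.

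We use no result of \cite{PT1,PT2}. The only fine property of $BV$ functions needed for Theorem \ref{main} is the existence of $u^*$, which the statement of the theorem already presupposes.

\section{Preliminaries on functions of bounded variation}

Throughout, $n\ge2$, $\Omega\subset\R^n$ is open, and $B_r=B(0,r)$. The space of locally finite signed Radon measures in $\Omega$ is $\M(\Omega)$, and $\norm{\mu}$ is the total variation measure of $\mu$. Vectors carry the Euclidean norm. For $u\in L^1_{loc}(\R^n)$ we write
\[
\int|Du|=\sup\left\{\int_{\R^n}u\dv\Phi\,dx:\ \Phi\in C^1_c(\R^n,\R^n),\ |\Phi|\le1\right\}.
\]
When this number is finite, $Du$ is a measure and the number equals $\norm{Du}(\R^n)$.

\begin{definition}
The spaces $BV(\R^n)$ and $\BVn$ consist of the functions with $\int|Du|<\infty$ that lie in $L^1(\R^n)$ and in $L^{\frac n{n-1}}(\R^n)$, respectively. Both are normed by $\int|Du|$. The closure of $C_c^\infty(\R^n)$ in $\BVn$ is $\dot W^{1,1}(\R^n)$. We write $BV_c(\Omega)$ for the functions in $BV(\R^n)$ with compact support in $\Omega$, and $BV_c^\infty(\Omega)$ for the bounded ones among them.
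\end{definition}

Fix a nonnegative radial mollifier $\rho\in C_c^\infty(B_1)$ and put $u_\ve=u*\rho_\ve$. Fix also $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$. We use the following textbook facts, in which $u\in L^1_{loc}(\R^n)$ and $\int|Du|<\infty$.

\begin{itemize}
\item[(F1)] If $v_k\to v$ in $L^1_{loc}(\R^n)$, then $\int|Dv|\le\liminf_k\int|Dv_k|$. Also, $\int_A|Du_\ve|\,dx\le\norm{Du}(A+B_\ve)$ for open sets $A$. See \cite[Theorem 2.2 and Section 3.1]{AFP}.
\item[(F2)] If $\zeta$ is Lipschitz, then $D(\zeta u)=\zeta\,Du+u\,D\zeta\,dx$. See \cite[Proposition 3.2]{AFP}.
\item[(F3)] For $\Hn$-a.e.\ $x$, the limit $u^*(x)=\lim_{\ve\to0}u_\ve(x)$ exists and is finite. This is the precise representative of $u$. See \cite[Theorem 3.78 and Corollary 3.80]{AFP}.
\item[(F4)] If $\varphi\in C_c^\infty(\R^n)$, then almost every $t$ is a regular value of $\varphi$ (Sard's theorem), and $\int|D\varphi|=\int_\R\Hn(\{\varphi=t\})\,dt$. See \cite[Section 3.4]{EG} for the formula.
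\end{itemize}

A \emph{smooth open set} is a bounded open set that, near each boundary point, is the region on one side of a smooth hypersurface. A \emph{smooth closed set} is the closure of a smooth open set. If $U$ is a smooth open set, the divergence theorem and the existence of tangent planes give
\begin{equation}\label{chi}
\int|D\chi_U|=\Hn(\partial U),\qquad \chi_U^*=\chi_U+\tfrac12\chi_{\partial U}.
\end{equation}

The next lemma is the basis of the paper.

\begin{lemma}\label{split}
Let $u\in L^1_{loc}(\R^n)$ with $\int|Du|<\infty$, and let $g\in C^\infty(\R)$ with $0\le g'\le1$. Then
\begin{equation}\label{additive}
\int|Dg(u)|+\int|D(u-g(u))|=\int|Du|
\end{equation}
and
\begin{equation}\label{strict}
\lim_{\ve\to0}\int|Dg(u_\ve)|=\int|Dg(u)|.
\end{equation}
\end{lemma}

\begin{proof}
Put $h(s)=s-g(s)$. Since $g'$ and $h'$ are nonnegative with sum $1$, we have the pointwise identity $|Dg(u_\ve)|+|Dh(u_\ve)|=|Du_\ve|$. Moreover, $g(u_\ve)\to g(u)$ and $h(u_\ve)\to h(u)$ in $L^1_{loc}$, because $g$ and $h$ are Lipschitz. By the triangle inequality and (F1),
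\begin{align*}
\int|Du|\le\int|Dg(u)|+\int|Dh(u)|
&\le\limsup_{\ve\to0}\int|Dg(u_\ve)|+\liminf_{\ve\to0}\int|Dh(u_\ve)|\\
&\le\limsup_{\ve\to0}\int|Du_\ve|\le\int|Du|.
\end{align*}
Thus equality holds throughout, which gives \eqref{additive}. The second inequality holds term by term, so $\limsup_{\ve\to0}\int|Dg(u_\ve)|=\int|Dg(u)|$. Together with (F1), this is \eqref{strict}.
\end{proof}

\section{Density of $BV_c^\infty(\R^n)$ in $\BVn$}

\begin{lemma}\label{trunc}
For any open set $\Omega$, the space $BV_c^\infty(\Omega)$ is dense in $BV_c(\Omega)$ for the norm $\int|Du|$.
\end{lemma}

\begin{proof}
Let $v\in BV_c(\Omega)$ and $g_j(s)=j\tanh(s/j)$. The functions $g_j(v)$ are bounded, vanish where $v$ does, and tend to $v$ in $L^1$. By \eqref{additive} they belong to $BV_c^\infty(\Omega)$, and by \eqref{additive} and (F1),
\[
\limsup_{j\to\infty}\int|D(v-g_j(v))|=\int|Dv|-\liminf_{j\to\infty}\int|Dg_j(v)|\le0.\qedhere
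\]
\end{proof}

\begin{theorem}\label{density}
Let $\eta_k(x)=\eta(x/k)$. Then $\eta_ku\to u$ in $\BVn$ for every $u$ in this space. Consequently $BV_c^\infty(\R^n)$ is dense in $\BVn$.
\end{theorem}

\begin{proof}
We have $\norm{D\eta_k}_{L^n}=\norm{D\eta}_{L^n}$, so (F2) and H\"older's inequality give
\[
\int|D(u-\eta_ku)|\le\norm{Du}(\R^n\setminus B_k)+\norm{D\eta}_{L^n}\norm{u}_{L^{\frac n{n-1}}(\R^n\setminus B_k)}\longrightarrow0.
\]
Since $\eta_ku\in BV_c(\R^n)$, Lemma \ref{trunc} completes the proof.
\end{proof}

\begin{corollary}
Restriction is an isometric isomorphism of $\BVn^*$ onto $BV(\R^n)^*$.
\end{corollary}

\begin{proof}
By the Sobolev inequality \cite[Theorem 3.47]{AFP}, $BV(\R^n)$ is a subspace of $\BVn$. It has the same norm, and it is dense because it contains $BV_c^\infty(\R^n)$.
\end{proof}

Measures in the dual spaces are understood as in \cite{PT2}.

\begin{definition}\label{dual}
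Let $\Omega=\R^n$, $X=\BVn$ and $W=\dot W^{1,1}(\R^n)$. The space $\M\cap X^*$ consists of those $T\in X^*$ for which some $\mu\in\M(\Omega)$ satisfies
\[
T(u)=\int_\Omega u^*\,d\mu\qquad\text{for all }u\in BV_c^\infty(\Omega).
\]
In this case we write $\mu\in X^*$ and $\langle\mu,u\rangle=T(u)$ for $u\in X$. The space $\M\cap W^*$ is defined in the same way, with $W$ in place of $X$ and $C_c^\infty(\Omega)$ in place of $BV_c^\infty(\Omega)$.
\end{definition}

In both cases $T$ determines $\mu$, and by density $\mu$ determines $T$.

\section{The signed measures in $\BVn^*$}

Every condition in the main theorem will be compared with the inequality
\begin{equation}\label{test}
\left|\int_\Omega\varphi\,d\mu\right|\le C\int|D\varphi|\qquad\text{for all }\varphi\in C_c^\infty(\Omega).
\end{equation}
In the next three statements $\Omega$ is any open set, $\mu\in\M(\Omega)$ and $C\ge0$.

\begin{lemma}\label{HB}
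Inequality \eqref{test} holds if and only if $\mu=\dv\FF$ in the sense of distributions for some $\FF\in L^\infty(\Omega,\R^n)$ with $\norm{\FF}_\infty\le C$.
\end{lemma}

\begin{proof}
The equation $\mu=\dv\FF$ means that $\int\FF\cdot D\varphi\,dx=-\int\varphi\,d\mu$ for $\varphi\in C_c^\infty(\Omega)$, so such a field gives \eqref{test}. Conversely, \eqref{test} says that $D\varphi\mapsto-\int\varphi\,d\mu$ is a well defined linear functional of norm at most $C$ on a subspace of $L^1(\Omega,\R^n)$. A Hahn--Banach extension of it is represented by the required field.
\end{proof}

\begin{lemma}\label{AC}
If \eqref{test} holds, then $\norm{\mu}(A)=0$ for every Borel set $A\subset\Omega$ with $\Hn(A)=0$.
\end{lemma}

\begin{proof}
By the Hahn decomposition and inner regularity, it is enough to show that $\mu(K)=0$ for every compact $K\subset A$. Given a small $\delta>0$, cover $K$ by finitely many balls $B(x_i,r_i)$ with $x_i\in K$ and $\sum r_i^{n-1}<\delta^{n-1}$. Set
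\[
\varphi_\delta(x)=1-\prod_i\Big(1-\eta\Big(\frac{x-x_i}{r_i}\Big)\Big).
\]
This smooth function takes values in $[0,1]$, equals $1$ on $K$, and vanishes where $\dist(x,K)\ge2\delta$. Also, $\int|D\varphi_\delta|\le\sum r_i^{n-1}\int|D\eta|\to0$ as $\delta\to0$. Dominated convergence and \eqref{test} give $\mu(K)=\lim_{\delta\to0}\int\varphi_\delta\,d\mu=0$.
\end{proof}

\begin{proposition}\label{key}
Assume \eqref{test}. If $u\in BV_c^\infty(\Omega)$, and $g\in C^\infty(\R)$ satisfies $g(0)=0$ and $0\le g'\le1$, then
\begin{equation}\label{master}
\left|\int_\Omega g(u^*)\,d\mu\right|\le C\int|Dg(u)|.
\end{equation}
\end{proposition}

\begin{proof}
For small $\ve$, the smooth functions $g(u_\ve)$ are uniformly bounded and are supported in a fixed compact subset of $\Omega$. By (F3) and Lemma \ref{AC}, they converge to $g(u^*)$ at $\norm{\mu}$-almost every point. Take $\varphi=g(u_\ve)$ in \eqref{test} and let $\ve\to0$, using dominated convergence on the left and \eqref{strict} on the right.
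\end{proof}

We can now prove \cite[Theorem 4.4]{PT2}, with one constant throughout.

\begin{theorem}\label{main}
For $\mu\in\M(\R^n)$ and $C\ge0$, the following conditions are equivalent.
\begin{itemize}
\item[{\bf(i)}] $\mu=\dv\FF$ for some $\FF\in L^\infty(\R^n,\R^n)$ with $\norm{\FF}_\infty\le C$.
\item[{\bf(ii)}] $|\mu(U)|\le C\,\Hn(\partial U)$ for every smooth open set $U$.
\item[{\bf(ii$'$)}] $|\mu(U)|\le C\,\Hn(\partial U)$ for every smooth closed set $U$.
\item[{\bf(iii)}] $\norm{\mu}$ vanishes on Borel sets of $\Hn$-measure zero, and
\[
\left|\int_{\R^n}u^*\,d\mu\right|\le C\int|Du|\qquad\text{for all }u\in BV_c^\infty(\R^n).
\]
\item[{\bf(iv)}] $\mu\in\BVn^*$, with norm at most $C$.
\end{itemize}
When they hold, the action of $\mu$ on any $u\in\BVn$ is uniquely given by
\[
\langle\mu,u\rangle=\lim_{k\to\infty}\int_{\R^n}u_k^*\,d\mu,
\]
where $(u_k)$ is any sequence in $BV_c^\infty(\R^n)$ converging to $u$ in $\BVn$. If in addition $\mu\ge0$, then $u^*\in L^1(\mu)$ and $\langle\mu,u\rangle=\int_{\R^n}u^*\,d\mu$ for every $u\in\BVn$.
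\end{theorem}

\begin{proof}
We write $\Omega=\R^n$ and $X=\BVn$, so that the proof can be used again in Section \ref{bounded}. By Lemma \ref{HB}, {\bf(i)} is equivalent to \eqref{test}.

Suppose that \eqref{test} holds. Lemma \ref{AC} and \eqref{master} with $g(s)=s$ give {\bf(iii)}. Next, let $U\subset\subset\Omega$ be a smooth open set. Take $u=\chi_U$ and $g(s)=\int_0^s\beta(t)\,dt$, where $\beta\in C_c^\infty((0,1))$, $0\le\beta\le1$ and $a:=\int_0^1\beta\,dt>0$. Then $g(u)=a\chi_U$, and by \eqref{chi},
\[
g(u^*)=\begin{cases}a\chi_U&\text{if $\beta$ is supported in }(\frac12,1),\\[2pt] a\chi_{\overline U}&\text{if $\beta$ is supported in }(0,\frac12).\end{cases}
\]
After division by $a$, inequality \eqref{master} is {\bf(ii)} in the first case and {\bf(ii$'$)} in the second.

Suppose that {\bf(ii)} holds, and let $\varphi\in C_c^\infty(\Omega)$. By Fubini's theorem,
\[
\int_\Omega\varphi\,d\mu=\int_0^\infty\mu(\{\varphi>t\})\,dt-\int_{-\infty}^0\mu(\{\varphi<t\})\,dt.
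\]
For each regular value $t\neq0$, the set appearing here is a smooth open set, compactly contained in $\Omega$, with boundary $\{\varphi=t\}$. Hence (F4) gives \eqref{test}. The same argument with $\{\varphi\ge t\}$ and $\{\varphi\le t\}$ shows that {\bf(ii$'$)} implies \eqref{test}.

Under {\bf(iii)}, the map $u\mapsto\int u^*\,d\mu$ is linear, by (F3), and has norm at most $C$ on $BV_c^\infty(\Omega)$. By Theorem \ref{density} it extends uniquely to $X$ with the same norm. This gives {\bf(iv)} and the limit formula. Since $\varphi^*=\varphi$ for smooth $\varphi$, {\bf(iv)} implies \eqref{test}. The five conditions are therefore equivalent.

Finally, assume that they hold and that $\mu\ge0$. For $v\in BV_c(\Omega)$ and small $\ve$, the function $\varphi=(v_\ve^2+\ve^2)^{1/2}-\ve$ is nonnegative, belongs to $C_c^\infty(\Omega)$, and satisfies $|D\varphi|\le|Dv_\ve|$. It tends to $|v^*|$ at $\mu$-almost every point as $\ve\to0$. By \eqref{test}, (F1) and Fatou's lemma,
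\begin{equation}\label{fatou}
\int_\Omega|v^*|\,d\mu\le C\int|Dv|.
\end{equation}
Given $u\in X$, apply this to $v=\eta_ku$, with $\eta_k$ as in Theorem \ref{density}. Near any fixed point of $\Omega$ we have $\eta_ku=u$ for large $k$, so a second use of Fatou's lemma gives \eqref{fatou} for $u$. Thus $u\mapsto\int u^*\,d\mu$ is a bounded linear functional on $X$. It agrees with $\langle\mu,\cdot\rangle$ on the dense subspace $BV_c^\infty(\Omega)$, and hence on $X$.
\end{proof}

\begin{remark}
Let $E$ be a bounded set of finite perimeter, with measure-theoretic interior $E^1$ and reduced boundary $\partial^*E$. Then $\chi_E^*=\chi_{E^1}+\frac12\chi_{\partial^*E}$ outside an $\Hn$-null set \cite[Section 3.5]{AFP}. The two choices of $\beta$ above therefore show that $|\mu(E^1)|$ and $|\mu(E^1\cup\partial^*E)|$ are at most $C\int|D\chi_E|$. These are the bounds obtained from the Gauss--Green formula in \cite[Remark 4.6]{PT2} and in \cite{CL}.
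\end{remark}

The equality of the constants gives \cite[Theorem 4.7]{PT2} at once.

\begin{theorem}\label{iso}
Restriction is an isometric isomorphism of $\M\cap\BVn^*$ onto $\M\cap\dot W^{1,1}(\R^n)^*$.
\end{theorem}

\begin{proof}
We use the notation of Definition \ref{dual}. Restriction from $X$ to $W$ is linear and preserves the representing measure, so it is injective on $\M\cap X^*$. A measure belongs to $W^*$ exactly when \eqref{test} holds for some $C$, and its norm is the least such $C$. By the equivalence of \eqref{test} and {\bf(iv)}, the same is true for $X^*$. Hence restriction is onto and preserves norms.
\end{proof}

\section{Density of $BV_c^\infty(\Omega)$ in $BV_0(\Omega)$}

From now on $\Omega$ is a bounded open set with Lipschitz boundary and outer normal $\nu$. A function $u\in L^1(\Omega)$ belongs to $BV(\Omega)$ if $Du$ is a finite measure in $\Omega$. It then has a trace $\gamma_0u\in L^1(\partial\Omega)$, and
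\[
\int_\Omega u\dv\Phi\,dx=-\int_\Omega\Phi\cdot dDu+\int_{\partial\Omega}(\gamma_0u)\,\Phi\cdot\nu\,d\Hn\qquad\text{for all }\Phi\in C^1_c(\R^n,\R^n);
\]
see \cite[Section 5.3]{EG}. The space $BV_0(\Omega)$ is the kernel of $\gamma_0$, normed by $\norm{Du}(\Omega)$, and $W^{1,1}_0(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in it. We extend each $u\in BV_0(\Omega)$ by zero. The formula above then says that
\begin{equation}\label{zero}
u\in BV(\R^n)\qquad\text{and}\qquad\norm{Du}(\R^n\setminus\Omega)=0.
\end{equation}
In particular, the norm of $u$ is again $\int|Du|$.

Let $d(x)=\dist(x,\R^n\setminus\Omega)$. The next proof is a Poincar\'e-type estimate of a standard kind, on the strip where $d$ is small.

\begin{theorem}\label{density0}
Let $\zeta_\delta=\min\{1,(2d/\delta-1)^+\}$. If $u\in BV_0(\Omega)$, then $\zeta_\delta u\to u$ in $BV_0(\Omega)$ as $\delta\to0$. Consequently $BV_c^\infty(\Omega)$ is dense in $BV_0(\Omega)$.
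\end{theorem}

\begin{proof}
Put $S=\{0<d<\delta\}$. Since $\partial\Omega$ is Lipschitz, there is $c>0$ such that $|B(x,2\delta)\setminus\Omega|\ge c|B_{2\delta}|$ for all small $\delta$ and all $x\in S$. As $u$ vanishes outside $\Omega$, it follows that
\[
c\,|u(x)|\le\frac1{|B_{2\delta}|}\int_{B_{2\delta}}|u(x+y)-u(x)|\,dy\qquad\text{for a.e.\ }x\in S.
\]
For $|y|<2\delta$ and $\ve<2\delta-|y|$, integration along segments and (F1) give
\[
\int_S|u_\ve(x+y)-u_\ve(x)|\,dx\le|y|\int_{\{d<\delta+|y|\}}|Du_\ve|\,dx\le2\delta\norm{Du}(\{d<3\delta\}).
\]
Letting $\ve\to0$ and averaging in $y$, we obtain $c\int_S|u|\,dx\le2\delta\norm{Du}(\{d<3\delta\})$. Therefore, by (F2),
\[
\int|D(u-\zeta_\delta u)|\le\norm{Du}(\{d<\delta\})+\frac2\delta\int_S|u|\,dx\le\Big(1+\frac4c\Big)\norm{Du}(\{d<3\delta\}).
\]
The right side tends to $0$ by \eqref{zero}. Since $\zeta_\delta u\in BV_c(\Omega)$, Lemma \ref{trunc} completes the proof.
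\end{proof}

\section{The signed measures in $BV_0(\Omega)^*$}\label{bounded}

We now read Definition \ref{dual} with $X=BV_0(\Omega)$ and $W=W_0^{1,1}(\Omega)$. The following statement contains \cite[Theorems 7.4 and 7.6]{PT2}.

\begin{theorem}\label{main0}
Let $\Omega$ be a bounded open set with Lipschitz boundary. For $\mu\in\M(\Omega)$ and $C\ge0$, the following conditions are equivalent.
\begin{itemize}
\item[{\bf(i)}] $\mu=\dv\FF$ for some $\FF\in L^\infty(\Omega,\R^n)$ with $\norm{\FF}_\infty\le C$.
\item[{\bf(ii)}] $|\mu(U)|\le C\,\Hn(\partial U)$ for every smooth open set $U\subset\subset\Omega$.
\item[{\bf(ii$'$)}] $|\mu(U)|\le C\,\Hn(\partial U)$ for every smooth closed set $U\subset\Omega$.
\item[{\bf(iii)}] $\norm{\mu}$ vanishes on Borel subsets of $\Omega$ of $\Hn$-measure zero, and $|\int_\Omega u^*\,d\mu|\le C\int|Du|$ for all $u\in BV_c^\infty(\Omega)$.
\item[{\bf(iv)}] $\mu\in BV_0(\Omega)^*$, with norm at most $C$.
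\end{itemize}
When they hold, $\langle\mu,u\rangle=\lim_k\int_\Omega u_k^*\,d\mu$ for any $u\in BV_0(\Omega)$ and any sequence $(u_k)$ in $BV_c^\infty(\Omega)$ converging to $u$. If in addition $\mu\ge0$, then $u^*\in L^1(\mu)$ and $\langle\mu,u\rangle=\int_\Omega u^*\,d\mu$.

Moreover, restriction is an isometric isomorphism of $\M\cap BV_0(\Omega)^*$ onto $\M\cap W^{1,1}_0(\Omega)^*$.
\end{theorem}

\begin{proof}
Lemmas \ref{HB} and \ref{AC} and Proposition \ref{key} hold in every open set. The proofs of Theorems \ref{main} and \ref{iso} use only two further facts. The first is that $BV_c^\infty(\Omega)$ is dense in $X$. The second is that there are cutoffs $\eta_k$, equal to $1$ near any given point of $\Omega$ for large $k$, such that $\eta_ku\in BV_c(\Omega)$ and $\eta_ku\to u$ for each $u\in X$. Theorem \ref{density0} supplies both facts, with $\eta_k=\zeta_{1/k}$, so those proofs apply unchanged.
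\end{proof}

\end{document}
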